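\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{obs}{Observation}

\newcommand{\E}{\mathrm{E}}
\newcommand{\st}{\mbox{$s$-$t$} }

\title{The Golden Ratio for the $s$-$t$ Path TSP via Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of An, Kleinberg, and Shmoys that Christofides' algorithm, started from a random spanning tree whose marginals form an optimal Held-Karp solution, returns an \st Hamiltonian path of expected cost at most $\frac{1+\sqrt5}{2}$ times the Held-Karp optimum. Earlier proofs design a fractional $T$-join, repair it on the narrow cuts, and tune its coefficients. Ours has none of these steps. We average the optimal dual solutions of the $T$-join problems that the algorithm solves, and apply the Cauchy--Schwarz inequality once. With the Held-Karp optimum scaled to $1$, this shows that the expected cost $\mu$ of the $T$-join satisfies $\mu^2\leq 1-\mu$. One more inequality recovers Seb\H{o}'s bound of $8/5$.
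\end{abstract}

\section{Introduction}

Christofides' algorithm~\cite{C} is a $3/2$-approximation algorithm for the metric traveling salesman problem (TSP), but its ratio is only $5/3$ for the \st path TSP, which asks for a cheapest Hamiltonian path with prescribed endpoints~\cite{H}. An, Kleinberg, and Shmoys~\cite{AKS} were the first to do better for general metrics. They write an optimal solution $x^*$ of the Held-Karp relaxation as a convex combination of spanning trees, sample one tree, and correct the parities of its degrees with a minimum $T$-join. Their main theorem is that, whichever convex combination is used, the resulting path has expected cost at most $\frac{1+\sqrt5}{2}$ times the cost of $x^*$. The purpose of this paper is to give a simpler proof of that theorem.

Seb\H{o}~\cite{S} improved the guarantee of the same algorithm to $8/5$. Smaller ratios have since been obtained by changing the algorithm, first relative to the Held-Karp optimum~\cite{V,GV,SZ}, and then, relative to the integral optimum, down to $3/2$~\cite{Z} and slightly below~\cite{TVZ,KKO}. These later results do not bound the cost of the original algorithm.

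The previous analyses of that algorithm follow a common plan. They bound the minimum $T$-join by exhibiting a fractional one. The starting point is a combination of $x^*$ and the sampled tree, with coefficients to be chosen. This vector may be infeasible on the \emph{narrow cuts}, those of capacity below $2$, so each deficient cut receives a correction vector scaled to its deficit. One then checks feasibility by cases, estimates the expected cost of the corrections, and selects the coefficients. An et al.\ obtain their correction vectors by showing that the narrow cuts form a chain and analyzing a flow network. Gao~\cite{G} replaces the flow by a matching between the chain and the edges of a tree. Seb\H{o}'s proof, the simplest we know of, needs neither the chain nor the flow: it corrects a cut with the edges of those trees that cross it only once. It retains the rest of the plan, as do its concise expositions by Vygen~\cite{V} and Traub~\cite{T}.

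We do not construct a fractional $T$-join. The cost of a minimum $T$-join is the value of an optimal packing of odd cuts, and we work with whatever packing each tree happens to have. A conditional average of these packings gives every cut $U$ a weight $a_U$; let $q_U$ be the probability of the event conditioned on. If $x^*$ has cost $1$ and the $T$-join has expected cost $\mu$, then
\[
\sum_U a_U\leq 1,\qquad \sum_U q_Ua_U=\mu,\qquad \sum_U q_U^2a_U\leq 1-\mu .
\]
The equality holds by the definition of the weights. The first inequality charges the weights to the tree, and the last charges the packings to $x^*$. Cauchy--Schwarz gives $\mu^2\leq 1-\mu$, which says that $1+\mu$ is at most the golden ratio. There are no narrow cuts, correction vectors, or parameters in this argument, and it relies on the same classical theorems as the earlier ones.

Several elementary ingredients are inherited. Comparing the $T$-join with $x^*$ is Wolsey's idea~\cite{W}. An et al.~\cite{AKS} observed that a cut of small capacity is rarely crossed twice, and their analysis of the $5/3$ bound uses the fact that a tree minus its \st path is a $T$-join. Seb\H{o}~\cite{S} applied this fact to the sampled tree, and charged the cuts that are crossed once to distinct edges of its \st path; see also Gao~\cite{G}. What is new, to our knowledge, is the averaging of dual solutions and the resulting second-moment argument, which replace the common plan described above. We claim no new performance guarantee.

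Section~\ref{s:pre} collects the standard tools. The proof is in Section~\ref{ss:golden}, and Section~\ref{ss:tighter} extends it to $8/5$.

\section{Preliminaries}\label{s:pre}

Throughout, $G=(V,E)$ is a complete graph, $c\in\mathbb{R}_+^E$ satisfies the triangle inequality, and $s,t\in V$ are distinct. For $x\in\mathbb{R}^E$ and $A\subseteq E$, we write $x(A):=\sum_{e\in A}x_e$ and $c(x):=\sum_{e\in E}c_ex_e$. The set of edges with exactly one end in $U\subseteq V$ is $\delta(U)$.

So that each cut is counted once, we name it by the side containing $s$: a \emph{cut} is a set $U$ with $s\in U\subsetneq V$. It is an \st \emph{cut} if $t\notin U$, and \emph{nonseparating} if $t\in U$. Sums over $U$ range over all cuts unless otherwise indicated.

\begin{defn}[\cite{HK,AKS}]
The \emph{path-variant Held-Karp relaxation} minimizes $c(x)$ over $x\in\mathbb{R}_+^E$ subject to
\[
\begin{array}{ll}
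x(\delta(U))\geq 1&\text{for every \st cut $U$;}\\
x(\delta(U))\geq 2&\text{for every nonseparating cut $U$;}\\
x(\delta(\{v\}))=1&\text{for $v\in\{s,t\}$;}\\
x(\delta(\{v\}))=2&\text{for $v\in V\setminus\{s,t\}$.}
\end{array}
\]
\end{defn}

A feasible $x$ has $x(E)=|V|-1$, and its total value on the edges inside a nonempty set $W\subsetneq V$ is
\[
\tfrac12\bigl(2|W|-|W\cap\{s,t\}|-x(\delta(W))\bigr)\leq |W|-1 .
\]
Together with $x\geq0$, these conditions describe the spanning tree polytope~\cite{E}, so $x$ is a convex combination of incidence vectors of spanning trees. An optimal solution, and such a combination with polynomially many trees, can be computed in polynomial time~\cite{GLS}.

\begin{defn}
Let $T\subseteq V$ have even cardinality. A \emph{$T$-join} is an edge set whose odd-degree vertices are exactly those of $T$. A cut $U$ is \emph{odd} if $|U\cap T|$ is odd.
\end{defn}

If $U$ is odd, then every $T$-join meets $\delta(U)$, because its degrees in $U$ have an odd sum. Edmonds and Johnson showed that a minimum $T$-join can be found in polynomial time, and that its cost equals $\min\{c(y): y\geq0,\ y(\delta(U))\geq1\text{ for all odd }U\}$. We use the LP dual of this formula.

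\begin{thm}[Edmonds and Johnson~\cite{EJ}]\label{t:ej}
If $J$ is a minimum-cost $T$-join, then there are numbers $w_U\geq0$, one for each cut, such that $w_U=0$ unless $U$ is odd, and
\begin{equation}\label{e:packing}
\sum_U w_U=c(J),\qquad\qquad \sum_{U:\,e\in\delta(U)}w_U\leq c_e\quad\text{for all }e\in E .
\end{equation}
\end{thm}

We call such a vector $w$ an \emph{optimal packing}.

\section{Reaching the golden ratio}\label{s:main}

\subsection{Algorithm}

The algorithm of An et al.~\cite{AKS} computes an optimal Held-Karp solution $x^*$ and expresses it, in any way, as a convex combination of spanning trees. It samples a tree $F$ with the coefficients as probabilities, so that $\Pr[e\in F]=x^*_e$ for all $e\in E$. Let $T$ be the symmetric difference of $\{s,t\}$ and the set of odd-degree vertices of $F$, and let $J$ be a minimum-cost $T$-join. The multigraph formed by $F$ and $J$ is connected and has odd degree exactly at $s$ and $t$, so it has an Eulerian trail from $s$ to $t$. The algorithm shortcuts this trail to an \st Hamiltonian path $H$, and $c(H)\leq c(F)+c(J)$ by the triangle inequality.

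\begin{thm}[An, Kleinberg, and Shmoys~\cite{AKS}]\label{t:main}
For every choice of the convex combination,
\[
\E[c(H)]\leq\frac{1+\sqrt5}{2}\,c(x^*).
\]
Consequently, the metric \st path TSP has a deterministic $\bigl(\frac{1+\sqrt5}{2}\bigr)$-approximation algorithm.
\end{thm}

\begin{cor}[\cite{AKS}]
The path-variant Held-Karp relaxation has integrality gap at most $\frac{1+\sqrt5}{2}$.
\end{cor}

\subsection{Proof of $\bigl(\frac{1+\sqrt5}{2}\bigr)$-approximation}\label{ss:golden}

Let $\mu:=\E[c(J)]$, and let $P$ be the \st path in $F$. Deleting $P$ from $F$ changes the parity of the degree exactly at $s$ and $t$, so $F\setminus P$ is a $T$-join. Hence $c(P)+c(J)\leq c(F)$, and
\begin{equation}\label{e:path}
\E[c(P)]\leq c(x^*)-\mu .
\end{equation}

Adapting a term of Seb\H{o} and van Zuylen~\cite{SZ}, we call $U$ \emph{lonely} if it is an \st cut and $|\delta(U)\cap F|=1$.

\begin{obs}[\cite{S}]\label{o:lonely}
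The tree edges of the lonely cuts are distinct edges of $P$, and no lonely cut is odd.
\end{obs}
\begin{proof}
Let $U$ be lonely with tree edge $e$. Then $U$ is the component of $s$ in $F\setminus\{e\}$, so $e$ determines $U$. Since $P$ must leave $U$, we have $e\in P$. Thus $\delta(U)$ misses the $T$-join $F\setminus P$, and $U$ is not odd.
\end{proof}

Fix an optimal packing for each tree in the convex combination, and let $w$ be the one belonging to $F$. For every cut $U$, define the (nonrandom) numbers
\[
q_U:=\Pr[U\text{ is not lonely}],\qquad a_U:=\E[w_U\mid U\text{ is not lonely}],
\]
with $a_U:=0$ if $q_U=0$. Since $w_U=0$ whenever $U$ is lonely, we have $\E[w_U]=q_Ua_U$, and therefore
\begin{equation}\label{e:first}
\sum_U q_Ua_U=\mu .
\end{equation}

\begin{lemma}\label{l:zeroth}
$\sum_U a_U\leq c(x^*)$.
\end{lemma}
\begin{proof}
For each $e\in\delta(U)$, \eqref{e:packing} gives $w_U\leq c_e$ no matter which tree is sampled, so $a_U\leq c_e$. Charging each lonely cut to its tree edge, we obtain from Observation~\ref{o:lonely} and \eqref{e:path} that
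\begin{equation}\label{e:lonely}
\sum_U(1-q_U)a_U=\E\Bigl[\,\sum_{U\text{ lonely}}a_U\Bigr]\leq\E[c(P)]\leq c(x^*)-\mu .
\end{equation}
Now add \eqref{e:first}.
\end{proof}

\begin{lemma}\label{l:second}
$\sum_U q_U^2a_U\leq c(x^*)-\mu$.
\end{lemma}
\begin{proof}
Every cut satisfies $x^*(\delta(U))\geq1+q_U$. For a nonseparating cut, this holds because $x^*(\delta(U))\geq2$. For an \st cut, $x^*(\delta(U))$ is the mean of $|\delta(U)\cap F|$, which is $1$ when $U$ is lonely and at least $2$ otherwise. Hence, by \eqref{e:packing},
\[
\sum_U(1+q_U)q_Ua_U\leq\sum_U x^*(\delta(U))\,\E[w_U]
=\sum_{e\in E}x^*_e\,\E\Bigl[\,\sum_{U:\,e\in\delta(U)}w_U\Bigr]\leq c(x^*).
\]
Now subtract \eqref{e:first}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{e:first}, the Cauchy--Schwarz inequality, and the two lemmas,
\[
\mu^2=\Bigl(\sum_U q_Ua_U\Bigr)^2\leq\Bigl(\sum_U a_U\Bigr)\Bigl(\sum_U q_U^2a_U\Bigr)\leq c(x^*)\bigl(c(x^*)-\mu\bigr).
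\]
Thus $\mu\leq\frac{\sqrt5-1}{2}c(x^*)$, and $\E[c(H)]\leq c(x^*)+\mu\leq\frac{1+\sqrt5}{2}c(x^*)$.

For the deterministic algorithm, take a convex combination of polynomially many trees, compute $H$ for each, and return the cheapest. Its cost is at most $\E[c(H)]$, and $c(x^*)$ is a lower bound on the cost of every \st Hamiltonian path.
\end{proof}

\subsection{A tighter bound}\label{ss:tighter}

The proof of Theorem~\ref{t:main} is complete. Charging the path $P$ a second time yields Seb\H{o}'s improvement with the same weights. The calculation below is a dual counterpart of one by Vygen~\cite[Section~2.2]{V}.

\begin{thm}[Seb\H{o}~\cite{S}]
$\E[c(H)]\leq\frac85c(x^*)$.
\end{thm}
\begin{proof}
Since $P$ crosses every \st cut, summing the edge constraints of \eqref{e:packing} over $P$ gives $\sum_{U\not\ni t}w_U\leq c(P)$. By \eqref{e:path}, then, $\sum_{U\not\ni t}q_Ua_U\leq c(x^*)-\mu$. Adding \eqref{e:lonely} gives $\sum_{U\not\ni t}a_U\leq2(c(x^*)-\mu)$. Nonseparating cuts have $q_U=1$, so \eqref{e:first} and Lemma~\ref{l:second} imply
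\[
2\mu-c(x^*)\leq\sum_U q_U(1-q_U)a_U\leq\frac14\sum_{U\not\ni t}a_U\leq\frac12\bigl(c(x^*)-\mu\bigr).
\]
Hence $\mu\leq\frac35c(x^*)$.
\end{proof}

\section{Open questions}

The worst-case ratio of this algorithm, over all instances and convex combinations, lies between $3/2$ and $8/5$~\cite{S}; we do not know its value. Our argument accepts an arbitrary optimal packing for each tree, and relates the packing of one tree to the edges of another only through the bound $a_U\leq c_e$, one cut at a time. Can a deliberate choice of the packings, or a bound that involves several cuts through the same edge, give a ratio below $8/5$ without changing the algorithm?

\end{document}
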